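\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\uw}{\underline w}
\newcommand{\uW}{\underline W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maximal regularity without ellipticity]{Maximal $L^q$-regularity for degenerate elliptic equations with superlinear Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal regularity, in the sense of P.-L.~Lions, for stationary viscous Hamilton--Jacobi equations with no ellipticity assumption. If $A\ge0$ has a Lipschitz square root, $p>1$ and $f$ is bounded from below, then every viscosity solution of $-\tr(AD^2u)+|Du|^p=f$ satisfies a local $L^q$ estimate for $|Du|^p$, linear in $\|f\|_{L^q}$, for all finite $q>\max\{1,\frac{N-1}p\}$. The estimate is false for $1<q\le\frac{N-1}{p}$, for $q=\infty$, and for every $q>1$ if the lower bound on $f$ is removed. As a consequence, solutions are H\"older continuous with exponent $1-\frac N{pq}$ whenever $q>\max\{1,\frac Np\}$.
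\end{abstract}

\maketitle

\section{Introduction and main results}

The regularizing effect of a coercive gradient term has been studied along two different lines. Both concern the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
-\tr(A(x)D^2u)+b(x)\cdot Du+|Du|^p=f(x)\qquad\text{in }\Om,
\end{equation}
where $\Om\subset\R^N$ is open and bounded, $N\ge2$, $p>1$ and $A(x)$ is a nonnegative symmetric matrix.

In the first line of research, $A$ may degenerate. Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} proved that viscosity subsolutions are $\frac{p-2}{p-1}$-H\"older continuous when $p>2$ and $f$ is bounded. They also proved that, for every $p>1$, solutions are locally Lipschitz when $f$ and a square root of $A$ are Lipschitz (see also \cite{AT}). Dall'Aglio and Porretta \cite{DP} then considered distributional subsolutions and data $f\in L^q$, with $p>2$ and $q>\frac Np$, and found the H\"older exponent
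\[
\min\Big\{1-\frac N{pq},\ \frac{p-2}{p-1}\Big\}.
\]
The first of these two numbers is what Morrey's embedding would give if $|Du|^p$ belonged to $L^q$. The second one is a real obstruction in their setting, since a multiple of $|x|^{\frac{p-2}{p-1}}$ solves $-\Delta u+|Du|^p=0$ in the sense of distributions.

In the second line of research, $A$ is uniformly elliptic, and one asks whether $|Du|^p$ and $\tr(AD^2u)$ are separately as summable as $f$. P.-L.~Lions, who had obtained Lipschitz bounds for $q>N$ in \cite{L}, conjectured this \emph{maximal regularity} for $q>\frac N{p'}$. The conjecture was proved by Cirant and Goffi \cite{CG} for periodic solutions. It was extended to local estimates and variable coefficients by Cirant and Verzini \cite{CV}, whose argument starts from \cite{DP}. See \cite{G,K} for the subquadratic and the endpoint cases, \cite{C} for evolution equations, and \cite{G2} for a recent survey. All these results use ellipticity, through either the Bernstein method or the linear Calder\'on--Zygmund estimate for $D^2u$. Degenerate diffusions are mentioned in \cite{CV} among the problems which are out of reach of the Bernstein approach.

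The purpose of this paper is to join the two lines. We show that maximal regularity holds for arbitrarily degenerate diffusions, provided that $f$ is bounded from below, and we determine the exact range of $q$. We assume that $A=\sigma\sigma^T$, where $\sigma:\Om\to\R^{N\times m}$, and that for some $\beta>0$
\begin{equation}\label{ass}
\sigma\text{ and }b\text{ are bounded by $\beta$ and are $\beta$-Lipschitz in }\Om .
\end{equation}
Set $d(x)=\operatorname{dist}(x,\partial\Om)$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{ass}, let $p>1$ and
\begin{equation}\label{range}
\max\Big\{1,\frac{N-1}p\Big\}<q<\infty .
\end{equation}
Let $f\in C(\Om)$ satisfy $f\ge-\beta$, and let $u\in C(\Om)$ be a viscosity solution of \eqref{HJ}. Then $u\in W^{1,pq}_{\rm loc}(\Om)$, equation \eqref{HJ} holds in the sense of distributions, and
\begin{equation}\label{est}
\big\|d^{p'}|Du|^p\big\|_{L^q(\Om)}+\big\|d^{p'}\tr(AD^2u)\big\|_{L^q(\Om)}\le C\Big(1+\big\|d^{p'}f\big\|_{L^q(\Om)}\Big),
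\end{equation}
where $C$ depends only on $N,p,q,\beta$ and $\operatorname{diam}(\Om)$.
\end{theorem}

The rank of $A$ may change from point to point, and no bracket condition is required. The estimate is universal: it involves neither the size of $u$, nor its boundary values, nor the regularity of $\partial\Om$. The continuity of $f$ is only used qualitatively. We single out two consequences.

\begin{corollary}\label{cor}
{\rm(i)} In the setting of Theorem \ref{main}, let $q>\max\{1,\frac Np\}$ and let $B_r\subset B_{2r}\Subset\Om$ be concentric balls. Then
\[
|u(x)-u(y)|\le K\,|x-y|^{1-\frac N{pq}}\qquad\forall x,y\in B_r,
\]
where $K$ depends only on $N,p,q,\beta,r$ and $\|f\|_{L^q(B_{2r})}$.

{\rm(ii)} Let $A\ge0$ be any constant matrix, let $b=0$, and assume \eqref{range}. If $f\ge0$ is continuous and $u$ is a viscosity solution on the torus $\mathbb T^N$, then
$\||Du|^p\|_{L^q(\mathbb T^N)}\le C\|f\|_{L^q(\mathbb T^N)}$, with $C=C(N,p,q)$.
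\end{corollary}

Thus the barrier $\frac{p-2}{p-1}$ disappears for viscosity solutions, and so does the restriction $p>2$. In particular, a bound on $\|f\|_{L^\infty}$ gives every H\"older exponent less than one. The next result shows that the assumptions on $f$ and $q$ cannot be weakened, even for constant coefficients.

\begin{theorem}\label{sharp}
Let $p>1$, $b=0$ and $\tr(AD^2u)=u_{x_1x_1}$.

{\rm(i)} For every $1<q<\infty$ there are smooth solutions $u_j$ in $B_2$ whose data $f_j$ are bounded in $L^q(B_2)$, while $\|Du_j\|_{L^{pq}(B_1)}\to\infty$.

{\rm(ii)} If $1<q\le\frac{N-1}p$, the same happens for Lipschitz viscosity solutions with continuous data $f_j\ge-p-1$.

{\rm(iii)} There is a viscosity solution, with continuous $f$, which is not locally Lipschitz.
\end{theorem}

By (i) and (iii), both Lions' estimate for data of arbitrary sign and his Lipschitz bound are lost together with ellipticity. The threshold in (ii) is optimal for the class of all diffusions; we do not claim that it is optimal for each single one.

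Let us describe the proof. Since there is no linear estimate for $D^2u$, we work directly on the level sets of $|Du|$. Where $|Du|\simeq1$, in a time $s$ the optimal drift covers a distance $s$, while the noise covers the set $\sqrt s\,\sigma(x_0)B_1$. This suggests covering the level sets by the ellipsoids $x_0+(s^2I+sA(x_0))^{1/2}B_1$. When a large level is normalized to one, the Lipschitz constant of $\sigma$ becomes small, so that $\sigma$ can be frozen on each ellipsoid. After rescaling, the diffusion and the Hamiltonian may both degenerate, but never in the same direction. We show that the resulting limit equations have a common Lipschitz estimate, and that the rescaled gradients converge strongly.

Several tools are borrowed. The passage from a comparison lemma to $L^q$ estimates follows Caffarelli and Peral \cite{CP}, and the use of a geometry which depends on the level follows Acerbi and Mingione \cite{AM}. We also use a one-sided form of the Lipschitz truncation of \cite{AF}, the weak Bernstein method of Barles \cite{B}, and Sobolev's inequality on spheres as in \cite{M}. Section \ref{slim} deals with the limit equations and Section \ref{sell} with the comparison lemma. Theorem \ref{main} is proved in Section \ref{sglob} and Theorem \ref{sharp} in Section \ref{sopt}.

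\section{Notation}

We write $Lu=\tr(AD^2u)$, $g=|Du|^p$ and $p'=\frac p{p-1}$. Balls are centered at the origin unless a center is displayed. For matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. The Hardy--Littlewood maximal operator is $\mathcal M$. We refer to \cite{CIL} for viscosity solutions. We fix $q_0$ and $p_0$ by
\[
\max\Big\{1,\frac{N-1}p\Big\}<q_0<q,\qquad p_0=pq_0>N-1 .
\]

Since $A$ is Lipschitz, $Lv=\dive(ADv)-(\dive A)\cdot Dv$ is a distribution for every $v\in W^{1,1}_{\rm loc}$. If $v$ is semiconcave, the singular part of the measure $D^2v$ is nonpositive. Hence an upper bound for $Lv$ at almost every point of twice differentiability is also an upper bound in the sense of distributions.

Given a function $G$ and a vector field $F$ on $B_1$, extended by zero, let $\mathcal N(G,F)$ be the Newtonian potential of $G+\dive F$. By \cite[Lemma 7.12 and Theorem 9.9]{GT},
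\begin{equation}\label{newton}
\|\mathcal N(G,F)\|_{W^{1,r}(B_1)}\le C_r\big(\|G\|_{L^r}+\|F\|_{L^r}\big),\qquad 1<r<\infty .
\end{equation}
In particular, bounded data give a bound in $C^{1/2}(B_1)$. We denote by $\varphi$ a fixed nonnegative radial mollifier supported in $B_1$, and we set $\varphi_r=r^{-N}\varphi(\cdot/r)$.

We shall use twice the following lemma, which is in the spirit of \cite{I}.

\begin{lemma}\label{visc}
Let $\sigma$ be $\beta$-Lipschitz, and let $H$ be continuous with $|H(x,\xi)|\le C(1+|\xi|^p)$. If $u\in W^{1,r}_{\rm loc}$, $r>\max\{N,p\}$, is a continuous viscosity supersolution of $-Lu+H(x,Du)=0$, then $Lu\le H(x,Du)$ in the sense of distributions.
\end{lemma}

\begin{proof}
We argue locally with the semiconcave function $u^\tau(x)=\min_y\{u(y)+\frac{|x-y|^2}{2\tau}\}$. Let $x$ be a point where it is twice differentiable and let $y$ be the minimizer, so that $Du^\tau(x)=\frac{x-y}\tau$. Let $\phi$ be the second order Taylor polynomial of $u^\tau$ at $x$, minus $\eta|\cdot-x|^2$. The quadratic polynomial $\psi(y')=\max_{x'}\{\phi(x')-\frac{|x'-y'|^2}{2\tau}\}$ touches $u$ from below at $y$, with gradient $Du^\tau(x)$. Moreover $D^2\phi\,a\cdot a-D^2\psi\,c\cdot c\le|a-c|^2/\tau$ for all vectors $a,c$. We apply this to the columns of $\sigma(x)$ and $\sigma(y)$ and let $\eta\to0$. This gives
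\[
Lu^\tau\le H(x-\tau Du^\tau,Du^\tau)+\beta^2\tau|Du^\tau|^2
\]
almost everywhere, hence in distributions. Since $\frac{|x-y|^2}{2\tau}\le u(x)-u(y)$, Morrey's inequality yields $|Du^\tau|\le C(\mathcal M|Du|^{r_1})^{1/r_1}\in L^r$, where $N<r_1<r$. If $u$ is differentiable at $x$, which is true a.e., then $h=\frac{y-x}\tau$ stays bounded and minimizes $Du(x)\cdot h+\frac12|h|^2+o(1)$ on bounded sets. Thus $Du^\tau\to Du$ a.e., and we conclude by dominated convergence.
\end{proof}

\section{Lipschitz regularity for the limit equations}\label{slim}

Let $R$ be a symmetric matrix with $0\le R\le I$. Set $\Sigma=(I-R^2)^{1/2}$ and $L_0w=\tr(\Sigma^2D^2w)$. We consider
\begin{equation}\label{lim}
-L_0w+|\xi(x)+RDw|^p=\ell(x)\qquad\text{in }B_{3/4},
\end{equation}
where $\xi$ and $\ell$ are bounded by $C_0$ and are $C_0$-Lipschitz. The point of the next result is that its constant does not depend on $R$.

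\begin{proposition}\label{lip}
Assume $\Sigma\ne0$. Let $w^k\in C^2(\overline B_{3/4})$ be subsolutions of \eqref{lim} such that $w^k\ge-C_0$, $\|w^k\|_{L^1}\le C_0$ and $w^k\to w$ a.e. Let $\uw:B_{3/4}\to[-C_0,\infty]$ be a lower semicontinuous viscosity supersolution such that $\uw\le w$ a.e. Suppose that there are nonnegative $C^1$ functions $\zeta^k$ satisfying
\begin{equation}\label{zeta}
w^k-\uw\le\zeta^k\ \text{ in }B_{3/4},\qquad \|\zeta^k\|_{L^1}\to0,\qquad\sup_k\|RD\zeta^k\|_{L^{p_0}}<\infty .
\end{equation}
Then, in $B_{1/4}$, we have $\uw=w$ a.e., and $\uw$ is Lipschitz with a constant depending only on $N,p,C_0$.
\end{proposition}

\begin{proof}
The constants $c,C,C_1$ depend only on $N,p,C_0$.

{\bf Step 1.} \emph{We prove that $|w^k|\le C_1$ in $\overline B_{5/8}$.} Set $m(\rho)=\max_{\overline B_\rho}|w^k|$. Take $\frac58\le\rho<\rho'\le\frac34$ and $r=\frac{\rho'-\rho}2$, and define
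\[
\bar w(x)=\int w^k(x+r\Sigma\omega)\varphi(\omega)\,d\omega,\qquad x\in\overline B_{\rho+r}.
\]
By \eqref{lim} we have $L_0w^k\ge c|RDw^k|^p-C$. Hence the function $\omega\mapsto w^k(x+r\Sigma\omega)$ has Laplacian bounded below by $-Cr^2$, and so $w^k\le\bar w+C$. Jensen's inequality and an integration by parts in $\omega$ give
\[
|RD\bar w|^p\le C(1+L_0\bar w)\le C(1+r^{-2}m(\rho')).
\]
Therefore, for $x\in\overline B_\rho$,
\[
w^k(x)\le\iint w^k\big(x+r(\Sigma\omega+R\omega')\big)\varphi(\omega)\varphi(\omega')\,d\omega\, d\omega'+C+Cr\big(1+r^{-2}m(\rho')\big)^{1/p}.
\]
The $N\times2N$ matrix $(\Sigma\ R)$ has orthonormal rows, so the image of $\varphi\otimes\varphi$ under it has a density bounded by $C(N)$. Thus the double integral is at most $Cr^{-N}$. By Young's inequality, $m(\rho)\le\frac12m(\rho')+C(\rho'-\rho)^{-N-p'}$. The claim follows from the standard iteration lemma \cite[Lemma 6.1]{Gi}.

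{\bf Step 2.} \emph{We prove that $\sup_{\overline B_{1/2}}(w^k-\uw)^+\to0$.} Here the rate may depend on $R$. If $R$ has a nontrivial kernel, let $x'$ be the component of $x$ in the kernel. Otherwise, let $x'$ be the component along an eigenvector of $R$ with eigenvalue less than one. Write $x=(x',x'')\in\R^{N'}\times\R^{N''}$. Then $R=\rho I$ on the variables $x'$, where $\rho<1$, and either $\rho=0$ or $N'=1$. Moreover, $R$ is invertible on the variables $x''$, and $N''\le N-1<p_0$. (If $N''=0$, the variables $x''$ are simply omitted.)

Fix $\bar x\in\overline B_{1/2}$, let $B''=B_{1/16}(\bar x'')$, and set $\zeta^*(x')=\max_{\overline{B''}}\zeta^k(x',\cdot)$. Since $W^{1,p_0}(B'')$ is compactly embedded in $C(\overline{B''})$, for every $\eps>0$ we have
\[
\zeta^*(x')\le\eps\|D_{x''}\zeta^k(x',\cdot)\|_{L^{p_0}(B'')}+C_\eps\|\zeta^k(x',\cdot)\|_{L^1(B'')}.
\]
By \eqref{zeta}, it follows that $\int_{B_{1/16}(\bar x')}\zeta^*\le\omega_k$, where $\omega_k\to0$ does not depend on $\bar x$. Given $r_1<\frac1{16}$, choose $r\in(\frac{r_1}2,r_1)$ so that the mean of $\zeta^*$ on the boundary of $B'=B_r(\bar x')$ is at most $Cr_1^{-N'}\omega_k$. Let $\phi_0$ be the harmonic function in $B'$ with boundary values $\zeta^*$. For $\theta\in(0,1)$ and $Q>0$, set
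\[
\phi(x')=\phi_0(x')+Q(r^2-|x'-\bar x'|^2),\qquad\eta(x'')=256(C_0+C_1)|x''-\bar x''|^2 .
\]
If $r_1\le\frac1{4Q}$ and $k$ is large, then $|RD\phi|\le1$. This is trivial if $\rho=0$, while for $N'=1$ we have $|\phi'|\le Cr_1^{-2}\omega_k+2Qr_1$.

Consider $\Xi=(1-\theta)w^k-\phi-\eta-\uw$ on $\overline{B'\times B''}\subset \overline B_{5/8}$. At an interior maximum point, the supersolution property and the convexity of $|\cdot|^p$ give
\[
\ell\le(1-\theta)\ell+L_0\phi+L_0\eta+\theta\,\big|\xi-\theta^{-1}RD(\phi+\eta)\big|^p .
\]
This means that $2N'(1-\rho^2)Q\le C\theta^{1-p}$, which is false if we fix $Q=Q(\theta)$ large enough. Hence the maximum of $\Xi$ is attained on the boundary. There $\Xi\le\theta C_1$, by the choice of $\phi$ and $\eta$. Evaluating at $\bar x$, we obtain
\[
w^k(\bar x)-\uw(\bar x)\le2\theta C_1+Q(\theta)r_1^2+Cr_1^{-N'}\omega_k .
\]
We now let $k\to\infty$, then $r_1\to0$, and finally $\theta\to0$.

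{\bf Step 3.} \emph{We prove the Lipschitz bound.} The functions $W=(w^k+C_0+1)^{1/2}$ and $\uW=(\uw+C_0+1)^{1/2}$ are a subsolution and a supersolution of $-L_0W+\mathcal G(x,W,DW)=0$, where
\[
\mathcal G(x,r,z)=-\frac{|\Sigma z|^2}r+\frac{|\xi(x)+2rRz|^p-\ell(x)}{2r}.
\]
Set $\Theta(z)=|\Sigma z|^2+|Rz|^p$. For $1\le r\le C$, a direct computation shows that
\begin{equation}\label{G}
\begin{gathered}
\partial_r\mathcal G\ge c\,\Theta(z)-C,\qquad|D_x\mathcal G|\le C(1+|Rz|^{p-1}),\\
|D_z\mathcal G|\le C(1+|\Sigma z|+|Rz|^{p-1}).
\end{gathered}
\end{equation}
Let $p_-=\min\{2,p\}$ and $p_+=\max\{2,p\}$. Since $\Sigma^2+R^2=I$, we have $\Theta(z)\ge c|z|^{p_-}$ for $|z|\ge1$. Define $\chi(y)=\frac14-|y|^2$, $\alpha=\chi^{-p_+/p_-}$, and
\[
\Psi(x,y)=W(x)-\uW(y)-K\alpha(y)|x-y|,\qquad x\in\overline B_{5/8},\ y\in B_{1/2}.
\]
We claim that, for a large $K=K(N,p,C_0)$,
\[
\Psi\le m_k:=\sup_{\overline B_{1/2}}(W-\uW)^+ .
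\]
Suppose not. Along a maximizing sequence we have $K\alpha(y)|x-y|\le C$, and $|x-y|$ cannot tend to zero. Hence the supremum is attained at a point $(x,y)$ with $y\in B_{1/2}$ and $t=|x-y|>0$. If $K$ is large, then also $x\in B_{5/8}$. Put $\kappa=W(x)-\uW(y)$ and $z=DW(x)$. Then
\[
|z|=K\alpha(y),\qquad t\le K\alpha(y)t\le\kappa\le C .
\]
Up to an additive constant, the function $y'\mapsto W(y'+x-y)-Kt\alpha(y')$ touches $\uW$ from below at $y$. Its gradient $z'$ satisfies $|z'-z|\le C\kappa/\chi$, where $\chi=\chi(y)$. Subtracting the two inequalities, we get
\[
\mathcal G(x,W(x),z)-\mathcal G(y,\uW(y),z')\le KtL_0\alpha(y)\le C\kappa\chi^{-2}.
\]
We use \eqref{G} and divide by $\kappa$, obtaining
\[
c\,\Theta(z)\le C\chi^{-1}\big(|\Sigma z|+|Rz|^{p-1}\big)+C\chi^{-p_+}.
\]
By Young's inequality, $\Theta(z)\le C\chi^{-p_+}$. But $\Theta(z)\ge cK^{p_-}\chi^{-p_+}$, which is a contradiction for large $K$. The claim is proved.

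By Step 2, $m_k\to0$. Letting $k\to\infty$ we find, for a.e.\ $x\in B_{1/4}$ and every $y\in B_{1/4}$,
\[
\uW(x)\le(w(x)+C_0+1)^{1/2}\le\uW(y)+C|x-y| .
\]
The choice $y=x$ gives $\uw=w$ a.e. By lower semicontinuity, $\uW\le C$ and $\uW(x)\le\uW(y)+C|x-y|$ for all $x,y\in B_{1/4}$.
\end{proof}

\section{Local estimates on intrinsic ellipsoids}\label{sell}

In this section $|\sigma|\le1$ and $\sigma$ is $1$-Lipschitz. For $0<s\le s_1:=10^{-3}$ we define
\[
P(x,s)=\big(s^2I+sA(x)\big)^{1/2},\qquad E(x,s)=x+P(x,s)B_1,
\]
and we denote by $\theta E$ the dilation of $E$ about its center. Comparing the quadratic forms $P^2$, we see that
\begin{equation}\label{geo}
\begin{gathered}
B_s(x)\subset E(x,s)\subset B_{1/20}(x),\\
\theta E(x,s)\subset E(x,\theta^2s)\subset\theta^2E(x,s)\qquad\text{for }\theta\ge1 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{engulf}
E(x,s)\cap E(x',s')\ne\emptyset,\quad s'\le2s\qquad\Longrightarrow\qquad E(x',s')\subset19E(x,s).
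\end{equation}
Indeed, in this case $|x-x'|\le4\sqrt s$. Hence, for every unit vector $e$,
\[
|P(x',s')e|^2\le4s^2+2s\big(2|\sigma(x)^Te|^2+32s\big)\le81|P(x,s)e|^2 ,
\]
and so $P(x',s')B_1\subset9P(x,s)B_1$.

Together with $|Du|$, we shall use the maximal descending slope
\[
S(x)=\sup_{0<|y-x|\le1}\frac{u(x)-u(y)}{|x-y|}\ \ge\ |Du(x)| .
\]
The following comparison lemma is the core of the paper.

\begin{lemma}\label{core}
There exists $K=K(N,p,q_0)\ge1$ with the following property. For every $\eps>0$ there is $\delta\in(0,\frac12)$, depending only on $N,p,q_0,\eps$, for which the statement below is true. Let $|\sigma|\le1$, let $\sigma$ be $\delta$-Lipschitz, let $f\ge0$, and let $u\in C^2(\overline B_2(x_0))$ satisfy
\begin{equation}\label{two}
-\delta(1+g)\le-Lu+g\le\delta g+f .
\end{equation}
Assume that, for some $s_0\in(0,s_1]$,
\begin{equation}\label{stop}
\fint_{E(x_0,s)}\Big(S^{p_0}+(f/\delta)^{q_0}\Big)\le1\qquad\forall s\in[s_0,s_1].
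\end{equation}
Then $\big|\{x\in\frac14E(x_0,s_0):|Du(x)|>K\}\big|\le\eps\,|E(x_0,s_0)|$.
\end{lemma}

\begin{proof}
We take $x_0=0$. All constants $C$ depend only on $N,p,q_0$.

{\bf Step 1.} \emph{Change of variables.} Fix $s\in[s_0,s_1]$, and set $P=P(0,s)$ and $R=sP^{-1}$. For $y\in B_1$ define
\[
U(y)=\frac{u(Py)}s,\qquad V(y)=RDU(y)=Du(Py),\qquad\tilde\sigma(y)=\frac{R\sigma(Py)}{\sqrt s}.
\]
If $\tilde L=\tr(\tilde\sigma\tilde\sigma^TD^2)$, then $\tilde LU(y)=Lu(Py)$. Moreover $\tilde\sigma(0)\tilde\sigma(0)^T=I-R^2$, and we let $L_0=\tr((I-R^2)D^2)$. We have $\tilde\sigma=\tilde\sigma(0)+RT$, where $T(y)=(\sigma(Py)-\sigma(0))/\sqrt s$ is $2\delta$-Lipschitz and vanishes at $0$. Put
\[
\Gamma=2\tilde\sigma(0)T^T+RTT^T,\qquad\gamma_i=\sum_j\partial_j\Gamma_{ji},
\]
so that $|\Gamma|+|\gamma|\le C\delta$. Then
\begin{equation}\label{freeze}
\tilde LU=L_0U+\tr(\Gamma DV)=L_0U+\dive(\Gamma V)-\gamma\cdot V .
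\end{equation}
Since $L_0U=\Delta U-\dive(RV)$, we obtain the identity
\begin{equation}\label{key}
\Delta U=\tilde LU+\gamma\cdot V+\dive\big((R-\Gamma)V\big).
\end{equation}
It holds in distributions for any Lipschitz function $U$, with $V=RDU$. For our $U$, conditions \eqref{two} and \eqref{stop} give
\begin{equation}\label{bounds}
\|V\|_{L^{p_0}(B_1)}\le C,\qquad\big\|\tilde LU-|V|^p\big\|_{L^{q_0}(B_1)}\le C\delta .
\end{equation}

Let $w=\mathcal N(\tilde LU+\gamma\cdot V,(R-\Gamma)V)$ and $h=U-w$. Then $h$ is harmonic in $B_1$, and $\|w\|_{W^{1,q_0}(B_1)}\le C$ by \eqref{newton}. We have no bound on $h$ itself. However, the functions
\[
\xi=RDh=V-RDw,\qquad\ell=L_0h=-\dive(R\xi)
\]
are harmonic, and $\|\xi\|_{L^1(B_1)}\le C$. So $\xi$ and $\ell$ are bounded, together with all their derivatives, on compact subsets of $B_1$. From \eqref{two}, and from \eqref{freeze} applied to $h$, we get
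\begin{equation}\label{supern}
\tilde Lw+\ell+\tr(\Gamma D\xi)\le(1+\delta)|\xi+RDw|^p+\delta .
\end{equation}

{\bf Step 2.} \emph{Lipschitz truncation.} For $k\ge3$ and $x\in B_{1/20}$, set
\[
v_k(x)=\min_{y\in\overline B_{1/2}}\{u(y)+k|x-y|\}.
\]
Then $v_k$ is $k$-Lipschitz, it is nondecreasing in $k$, and $0\le u-v_k\le(S-k)^+$. By \eqref{stop}, there is $x_1\in B_{1/20}$ with $S(x_1)\le1$. If $y$ is a minimizer for $x$, then
\[
u(x_1)-|y-x_1|+k|x-y|\le v_k(x)\le u(x_1)+k|x-x_1| .
\]
Hence $|x-y|\le2|x-x_1|$, and so $|y|\le\frac14$. It follows that $|Du(y)|\le k$, and that $v_k$ is semiconcave. For all vectors $a,c$ and small $t$ we have
\[
v_k(x\pm ta)\le u(y\pm tc)+k|x-y\pm t(a-c)| .
\]
We take for $a$ and $c$ the columns of $\sigma(x)$ and $\sigma(y)$, which coincide if $y=x$. At points where $v_k$ is twice differentiable this gives $Lv_k(x)\le Lu(y)+k\delta^2|x-y|$. By \eqref{two},
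\begin{equation}\label{vk}
Lv_k\le3k^p\qquad\text{in the sense of distributions in }B_{1/20}.
\end{equation}

Let $Z^k(y)=(u-v_k)(Py)/s\ge0$. This function vanishes where $S(Py)\le k$. Therefore \eqref{stop} gives
\begin{equation}\label{Z}
|\{Z^k>0\}\cap B_1|\le Ck^{-p_0},\qquad\|RDZ^k\|_{L^{p_0}(B_1)}\le C .
\end{equation}
For the second bound, note that $|RDZ^k(y)|\le2S(Py)$ a.e.

We now bound $Z^k$ in $L^1$, using all the scales in \eqref{stop}. By \eqref{key}, \eqref{bounds} and \eqref{vk}, we have $\Delta Z^k\ge G+\dive F$, where $\|G\|_{L^{q_0}}+\|F\|_{L^{q_0}}\le Ck^p$. Thus $Z^k-\mathcal N(G,F)$ is subharmonic, and in $B_{1/2}$ it is bounded above by $C\|Z^k\|_{L^1(B_1)}+Ck^p$. Integrating over $\{Z^k>0\}\cap B_{1/2}$, we find
\[
\int_{B_{1/2}}Z^k\le Ck^{-p_0}\int_{B_1}Z^k+Ck^p .
\]
Set $a(s)=s^{-1}\fint_{E(0,s)}(u-v_k)$. By \eqref{geo}, the last inequality implies
\[
a(s/4)\le Ck^{-p_0}a(s)+Ck^p\qquad\forall s\in[s_0,s_1].
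\]
Fix $k=k_0(N,p,q_0)\ge3$ so that $Ck_0^{-p_0}\le\frac12$. Since $u-v_{k_0}\le S$, we have $a(s)\le4/s_1$ if $s\in[s_0,s_1]$ and $s>s_1/4$. By iteration, $a(s_0)\le C$. \emph{From now on $s=s_0$}, so that $\|Z^{k_0}\|_{L^1(B_1)}\le C$.

{\bf Step 3.} \emph{Lower bounds.} The function $\psi^k=w-Z^k$ equals $v_k(P\,\cdot)/s-h$. By \eqref{key} and \eqref{vk}, we have $\Delta\psi^k\le G+\dive F$, now with $|G|+|F|\le Ck^p$. Hence $\psi^k$ is the sum of a superharmonic function and of a function whose $C^{1/2}$ norm is at most $Ck^p$. It follows that
\begin{equation}\label{mean}
w\ge\psi^k\ge(w-Z^k)*\varphi_r-Ck^pr^{1/2}\qquad\text{in }B_{7/8},\quad0<r\le\tfrac18 .
\end{equation}
Taking $k=k_0$ and $r=\frac18$, we get $w\ge\psi^{k_0}\ge-C$ in $B_{7/8}$. For $k\ge k_0$ this implies $0\le Z^k\le Z^{k_0}\le|w|+C$ in $B_{7/8}$. By \eqref{Z} and H\"older's inequality,
\begin{equation}\label{Zsmall}
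\|Z^k\|_{L^{q_0}(B_{7/8})}\le C,\qquad\|Z^k\|_{L^1(B_{7/8})}\le Ck^{-p(q_0-1)}.
\end{equation}

{\bf Step 4.} \emph{Passage to the limit.} Consider any sequence of data satisfying the hypotheses with $\delta_n\to0$. We add an index $n$ to the objects defined above, and we use the symbols without index for their limits. It is enough to prove that, along a subsequence,
\begin{equation}\label{goal}
V_n\to V\ \text{ strongly in }L^p(B_{1/4}),\qquad|V|\le C\ \text{ a.e.\ in }B_{1/4}.
\end{equation}
Indeed, the lemma then follows by contradiction, with $K=C+1$.

We may assume the following convergences: $R_n\to R$; $\xi_n\to\xi$ and $\ell_n\to\ell$ in $C^\infty_{\rm loc}(B_1)$; $w_n\to w$ weakly in $W^{1,q_0}(B_1)$ and a.e.; $V_n\rightharpoonup V=\xi+RDw$ in $L^{p_0}(B_1)$; $|V_n|^p\rightharpoonup\bar g$ in $L^{q_0}(B_1)$; and $Z_n^k\rightharpoonup Z^k$ in $L^{q_0}(B_{7/8})$ for every integer $k\ge k_0$. By \eqref{freeze}, \eqref{bounds} and convexity,
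\begin{equation}\label{subl}
L_0w+\ell=\bar g\ge|\xi+RDw|^p\qquad\text{in the sense of distributions.}
\end{equation}
If $R=I$, then $L_0=0$ and $\ell_n=\tr((I-R_n^2)R_n^{-1}D\xi_n)\to0$. In this case $\bar g=0$, and \eqref{goal} holds with $V=0$. So we assume that $R\ne I$.

Let $\uw(y)=\liminf_{n\to\infty,\,y'\to y}w_n(y')$. Then $\uw\ge-C$ in $B_{7/8}$ and $\uw\le w$ a.e. By \eqref{supern} and the stability of viscosity supersolutions, $\uw$ is a supersolution of \eqref{lim}. Put $r_k=k^{-4p}$ and
\[
w^k=w*\varphi_{r_k},\qquad\zeta^k=Z^k*\varphi_{r_k}+Ck^pr_k^{1/2}.
\]
Since $\xi$ and $\ell$ are harmonic, they are unchanged by the mollification. Thus \eqref{subl} and Jensen's inequality show that $w^k$ is a subsolution of \eqref{lim}. Letting $n\to\infty$ in \eqref{mean}, we get $w^k-\uw\le\zeta^k$ in $B_{3/4}$. The two other conditions in \eqref{zeta} follow from \eqref{Z} and \eqref{Zsmall}, which are preserved by weak limits.

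Proposition \ref{lip} now applies, with $C_0=C_0(N,p,q_0)$. It shows that, in $B_{1/4}$, $w$ coincides a.e.\ with a Lipschitz viscosity supersolution of \eqref{lim}, and that $|V|\le C$. By Lemma \ref{visc} we have $L_0w+\ell\le|V|^p$ there, so that $\bar g=|V|^p$ by \eqref{subl}. Hence $\|V_n\|_{L^p(B_{1/4})}\to\|V\|_{L^p(B_{1/4})}$, and \eqref{goal} follows from the uniform convexity of $L^p$.
\end{proof}

\section{Local and global regularity in Lebesgue spaces}\label{sglob}

We begin with a normalized situation, in which the diffusion is active in at least one direction. Throughout this section $q$ satisfies \eqref{range}.

\begin{proposition}\label{local}
For every $\eps>0$ there exist $\delta\in(0,\frac12)$ and $C_\eps$, depending only on $N,p,q,\eps$, with the following property. Let $\sigma$ be $1$-Lipschitz with $\|\sigma(0)\|=7$, let $f\ge0$, and let $u\in C^2(\overline B_5)$ satisfy
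\[
-\delta g-1\le-Lu+g\le\delta g+f .
\]
Then
\[
\int_{B_1}g^q\le\eps\int_{B_5}g^q+C_\eps\Big(1+\int_{B_5}f^q\Big).
\]
\end{proposition}

\begin{proof}
Constants without a subscript depend only on $N,p,q$. We may assume that $f\in L^q(B_5)$.

{\bf Step 1.} \emph{Two preliminary bounds.} As in \cite[Lemma 3.1]{DP}, we test the upper inequality with $\eta^{p'}$, where $\eta$ is a cut-off function. Since $\int\eta^{p'}Lu\le C\int\eta^{p'-1}|Du|$, Young's inequality gives
\begin{equation}\label{L1}
\int_{B_4}g\le C\Big(1+\int_{B_5}f\Big).
\end{equation}
Next we show that
\begin{equation}\label{S}
\int_{B_2}S^{pr}\le C\Big(1+\int_{B_4}g^r\Big)\qquad\text{for }r=q_0\text{ and }r=q .
\end{equation}
There is a unit vector $e$ such that $Ae\cdot e\ge9$ in $B_4$. Let $x\in B_2$, $\rho\le2$ and $\phi(y)=(e\cdot(y-x))^2/(2\rho)$. The function $u-\phi$ has no local minimum in $B_\rho(x)$. Indeed, at such a point we would have $|Du|\le1$ and $Lu\ge\frac92$, whereas $Lu\le\frac32g+1$. Hence
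\[
\min_{\overline B_\rho(x)}u\ge\min_{\partial B_\rho(x)}u-\frac\rho2 .
\]
Fix $p_1\in(N-1,p_0)$, and let $|y-x|=t\le1$. For $\rho\in(t,2t)$, Morrey's inequality on the sphere gives
\[
u(y)\ge\fint_{\partial B_\rho(x)}u-Ct\Big(\fint_{\partial B_\rho(x)}|Du|^{p_1}\Big)^{1/p_1}-t .
\]
We average over $\rho$. The mean of $u$ on $B_{2t}(x)\setminus B_t(x)$ differs from $u(x)$ by at most $Ct\mathcal M(|Du|\mathbf 1_{B_4})(x)$. We conclude that
\[
S\le1+C\big(\mathcal M(|Du|^{p_1}\mathbf 1_{B_4})\big)^{1/p_1}\qquad\text{in }B_2,
\]
and \eqref{S} follows from the maximal theorem.

{\bf Step 2.} \emph{Covering of the level sets.} Given $\eps_1>0$, let $K$ and $\delta$ be as in Lemma \ref{core}. Set
\[
\Phi=S^{p_0}+(f/\delta)^{q_0},\qquad\lambda_0=C_\delta\Big(1+\int_{B_2}\Phi\Big)^{1/q_0},
\]
and fix $\lambda>\lambda_0$. If $C_\delta$ is large, then the rescaled data
\[
\lambda^{-1/p}u,\qquad\lambda^{-1/(2p')}\sigma,\qquad f/\lambda
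\]
satisfy \eqref{two} and the assumptions on $\sigma$ in Lemma \ref{core}. Let $E(x,s)$ be the ellipsoids associated with $\lambda^{-1/(2p')}\sigma$, and let $\Lambda=76^2$. Increasing $C_\delta$ if necessary, we also have $\fint_{E(x,s)}\Phi<\lambda^{q_0}$ for $x\in B_1$ and $s_1/\Lambda\le s\le s_1$.

Let $x\in B_1$ satisfy $g(x)>K^p\lambda$. Since $S\ge|Du|$, the same average exceeds $\lambda^{q_0}$ for small $s$. So there is a largest $s(x)<s_1/\Lambda$ for which it equals $\lambda^{q_0}$. By \eqref{engulf}, the usual Vitali selection gives disjoint ellipsoids $E_i=E(x_i,s(x_i))$ such that the sets $19E_i$ cover $\{g>K^p\lambda\}\cap B_1$. By \eqref{geo}, we have $19E_i\subset\frac14E(x_i,\Lambda s(x_i))$. Lemma \ref{core} applies with $s_0=\Lambda s(x_i)$, and gives
\[
|\{g>K^p\lambda\}\cap19E_i|\le C\eps_1|E_i|\le\frac{2C\eps_1}{\lambda^{q_0}}\int_{E_i\cap\{2\Phi>\lambda^{q_0}\}}\Phi .
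\]
We sum over $i$, multiply by $\lambda^{q-1}$ and integrate over $\lambda>\lambda_0$. Since $q>q_0$, Fubini's theorem and \eqref{S} yield
\begin{align*}
\int_{B_1}g^q&\le C\lambda_0^q+C\eps_1\int_{B_2}\Phi^{q/q_0}\\
&\le C\eps_1\int_{B_4}g^q+C_{\eps_1}\Big(1+\|g\|_{L^{q_0}(B_4)}^q+\int_{B_2}f^q\Big).
\end{align*}
Choose $\eps_1$ so that $C\eps_1\le\eps/2$. To conclude, we use \eqref{L1} and the interpolation inequality $\|g\|_{L^{q_0}}\le\eps_2\|g\|_{L^q}+C_{\eps_2}\|g\|_{L^1}$, with $\eps_2$ small enough.
\end{proof}

We can now prove the global a priori estimate. It only requires two differential inequalities.

\begin{theorem}\label{apriori}
There exists $\delta_0=\delta_0(N,p,q)\in(0,\frac12)$ with the following property. Let $\sigma$ satisfy \eqref{ass}, let $f\ge0$, and let $u\in C^2(\Om)$ satisfy
\begin{equation}\label{ineq}
-\delta_0|Du|^p-\beta\le-Lu+|Du|^p\le\delta_0|Du|^p+f\qquad\text{in }\Om .
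\end{equation}
Then $\|d^{p'}|Du|^p\|_{L^q(\Om)}\le C(1+\|d^{p'}f\|_{L^q(\Om)})$, where $C$ depends only on $N,p,q,\beta$ and $\operatorname{diam}(\Om)$.
\end{theorem}

\begin{proof}
Let $\eps=\eps(N,p,q)$ be a small number, fixed below, and let $\delta_0$ be the corresponding $\delta$ of Proposition \ref{local}. For $\eta>0$ put
\[
d_\eta=(d-\eta)^+,\qquad t(x)=c\min\{d_\eta(x),\|\sigma(x)\|^2\}.
\]
We choose $c=c(\beta,p)\le\frac1{20}$ so small that $t$ is $\frac1{20}$-Lipschitz, $7c\beta^2\le1$ and $(49c)^{-p'}\ge\beta$. Given $x_0$ with $t=t(x_0)>0$, define
\[
\lambda=\Big(\frac{\|\sigma(x_0)\|^2}{49\,t}\Big)^{p'},\qquad\hat u(y)=\frac{u(x_0+ty)}{t\lambda^{1/p}},\qquad\hat\sigma(y)=\frac{7\sigma(x_0+ty)}{\|\sigma(x_0)\|}.
\]
Then $\lambda\ge\beta$, the matrix $\hat\sigma$ is $1$-Lipschitz, and $\hat u$ satisfies the hypotheses of Proposition \ref{local} with datum $f(x_0+ty)/\lambda$. Moreover $d_\eta(x_0)^{p'}\lambda\le C$. Scaling back, we get
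\[
\fint_{B_t(x_0)}g^q\le5^N\eps\fint_{B_{5t}(x_0)}g^q+C\Big(\lambda^q+\fint_{B_{5t}(x_0)}f^q\Big).
\]
We multiply by $d_\eta(x_0)^{p'q}$ and integrate over $\{t>0\}$. On $B_{5t}(x_0)$, the ratios $t(x)/t(x_0)$ and $d_\eta(x)/d_\eta(x_0)$ lie in $[\frac34,\frac54]$. Hence Fubini's theorem gives
\[
\int_{\{t>0\}}(d_\eta^{p'}g)^q\le C(N,p,q)\,\eps\int_\Om(d_\eta^{p'}g)^q+C\Big(1+\int_\Om(d^{p'}f)^q\Big).
\]
At the points where $t=0$ and $d_\eta>0$ we have $\sigma=0$, and therefore $g\le2f$. The integral of $(d_\eta^{p'}g)^q$ is finite, so it can be absorbed if $C(N,p,q)\eps\le\frac12$. Finally, we let $\eta\to0$.
\end{proof}

\begin{remark}
Any term which grows more slowly than $|Du|^p$ can be absorbed in \eqref{ineq}. Thus Theorem \ref{apriori} also covers classical solutions when the principal part is $\dive(ADu)$, or a sum of squares of smooth vector fields. Locally, it covers the Hamiltonians $h(x)|Du|^p+o(|Du|^p)$ with $h$ continuous and positive.
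\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\Om'=\{d>\eta\}$ and $\Om''=\{d>\eta/2\}$. We approximate $u$ in $\Om'$ by classical solutions. We regard $\Om$ as a subset of a large torus. We extend $\sigma,b$ from $\overline{\Om''}$ to Lipschitz functions on the torus, and $u,f$ to continuous ones. Take smooth $u_j,f_j$ such that $j\|u_j-u\|_\infty+\|f_j-f\|_\infty\to0$, and a smooth $\chi\ge0$ which vanishes exactly on $\overline{\Om'}$. Consider on the torus the equation
\begin{equation}\label{pen}
(c_0+j\chi)(w-u_j)-Lw-\eps\Delta w+b\cdot Dw+|Dw|^p=f_j,
\end{equation}
where $c_0=1+\operatorname{Lip}(\sigma)^2+\operatorname{Lip}(b)$.

By the maximum principle, $|w|\le\|u_j\|_\infty+\|f_j\|_\infty$. At a positive maximum point of $w(x)-w(y)-K|x-y|$ the two Hamiltonians cancel, and the equation gives $c_0K\le(c_0-1)K+C_j$. Hence $|Dw|\le C_j$, independently of $\eps$. Both bounds remain true if $|Dw|^p$ is truncated. Schauder's theory therefore provides a solution $w_{j,\eps}\in C^2$. Along a sequence $\eps\to0$, these functions converge uniformly to a viscosity solution $w_j$ of \eqref{pen} with $\eps=0$.

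Dividing the equation by $j$ and taking half-relaxed limits, we see that $w_j\to u$ locally uniformly in $\{\chi>0\}$, and in particular on $\partial\Om''$. In $\Om''$, the function $u$ solves the same equation as $w_j$, up to an error which tends to zero uniformly. The comparison principle \cite[Theorem 3.3 and Example 3.6]{CIL} then gives $w_j\to u$ uniformly in $\Om''$.

For suitable $\eps_j\to0$, the functions $w_{j,\eps_j}$ converge to $u$ uniformly in $\Om'$. There they solve \eqref{HJ} with $\sigma$ replaced by $(\sigma,\sqrt{\eps_j}I)$ and with right-hand side $f_j-c_0(w_{j,\eps_j}-u_j)$, which converges uniformly to $f$. Since $|b\cdot\xi|\le\delta_0|\xi|^p+C$, Theorem \ref{apriori} applies in $\Om'$. By weak lower semicontinuity,
\[
\big\|(d-\eta)^{p'}|Du|^p\big\|_{L^q(\Om')}\le C\big(1+\|d^{p'}f\|_{L^q(\Om')}\big),
\]
and $u$ is a distributional subsolution. Since $f$ is bounded in $\Om'$, the estimate can be used with any large $q$. So $u\in W^{1,r}_{\rm loc}(\Om')$ for every $r<\infty$, and Lemma \ref{visc} shows that $u$ is also a distributional supersolution. Letting $\eta\to0$, we obtain the bound for the first term in \eqref{est}. The bound for the second one follows from the equation.
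\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Part (i) follows from \eqref{est} in $B_{2r}$ and from Morrey's embedding. For (ii), the function $\theta u(\rho x)/\rho$ solves the equation with matrix $\theta^{p-1}A/\rho$ and datum $\theta^pf(\rho x)$. For large $\rho$ we can apply \eqref{est} in $B_2$ with $\beta=1$. Letting $\rho\to\infty$, we get $\theta^p\|g\|_{L^q(\mathbb T^N)}\le C(1+\theta^p\|f\|_{L^q(\mathbb T^N)})$. We then let $\theta\to\infty$.
\end{proof}

\section{Optimality of the assumptions}\label{sopt}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
In all the examples, $f$ is defined as $-u_{x_1x_1}+|Du|^p$. Given $q>1$ and $j$, choose a smooth function $a=a(x_1)\ge1$ such that
\[
\int_{-2}^2\big(a^p+a^{(p-1)q}\big)\le C,\qquad\int_{-1/2}^{1/2}a^{pq}\ge j ,
\]
with $C$ independent of $j$. This is possible because $pq>\max\{p,(p-1)q\}$. Let $\phi''=a^p$, $\phi(0)=1$ and $\phi'(0)=0$. Then $\phi\ge1$, and $\phi,\phi'$ are bounded on $[-2,2]$ independently of $j$. We shall use that $0\le(z^2+a^2)^{p/2}-a^p\le Ca^{p-1}$ when $|z|\le C$.

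(i) Let $U$ be a smooth periodic function with $|U'|\le1$, such that $|U'|=1$ outside a set of density $\eta$. Set
\[
u=\phi(x_1)+\eps\,a(x_1)U(x_2/\eps).
\]
For small $\eps$ we have $|u_{x_1}|\le C$ and $|u_{x_1x_1}-a^p|\le1$. Where $|U'|=1$, we get $|Du|\ge a$ and $|f|\le Ca^{p-1}$. Elsewhere $|f|\le Ca^p$. Choosing first $\eta$ and then $\eps$ small, we obtain $\|f\|_{L^q(B_2)}\le C$ and $\int_{B_1}|Du|^{pq}\ge cj$.

(ii) Write $x=(x_1,z)$ and $\rho(z)=\operatorname{dist}(z,\eps\mathbb Z^{N-1})$. We take $\eps$ so small that $(a+|a'|+|a''|)\rho\le1$ in $B_2$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\chi_0'>0$ on $(0,1)$. For small $\tau<\eps/4$, set
\[
\chi(\rho)=\chi_0\Big(\frac{\log(\rho/\tau^2)}{|\log\tau|}\Big),\qquad u=\chi(\rho)\big(\phi(x_1)+a(x_1)\rho\big).
\]
Then $f$ is a continuous function of $(x_1,\rho)$, and $u$ is a classical solution wherever the nearest lattice point is unique. Near any other point, $u$ is the minimum of finitely many smooth functions with distinct gradients, each of which satisfies the equation at that point. Hence $u$ is a supersolution there, and no smooth function touches it from above. So $u$ is a viscosity solution.

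We have $f\ge(\chi a+\chi')^p-\chi a^p-1$. Let $M=\max_{[-2,2]}a$. If $\chi\le M^{-p}$ or $\chi\ge1-M^{-p}$, this gives $f\ge-p-1$. In the remaining region $\chi'\ge c_M/(\tau|\log\tau|)\ge M$ for small $\tau$, and so $f\ge-1$.

Where $\rho\ge\tau$, we have $|Du|\ge a$ and $|f|\le Ca^{p-1}$, as before. Where $\rho<\tau$, we have $|f|\le C_j+C|\chi'|^p$. Since $1<pq\le N-1$,
\[
\int_0^\tau|\chi'|^{pq}\rho^{N-2}\,d\rho\le C|\log\tau|^{1-pq}\to0\qquad\text{as }\tau\to0 .
\]
For small $\tau$ we find again $\|f\|_{L^q(B_2)}\le C$ and $\int_{B_1}|Du|^{pq}\ge cj$.

(iii) It is enough to consider $N=2$. Let $r=(x_1^4+x_2^2)^{1/4}$, $t=\log\frac1r$ and $0<\theta<\frac1{2p-1}$. Near the origin, define
\[
u=x_2\,t^\theta+\tfrac12x_1^2\,t^{p\theta},\qquad u(0)=0 .
\]
Since $r|t_{x_1}|+r^2|t_{x_1x_1}|+r^2|t_{x_2}|\le C$, we have
\[
u_{x_2}=t^\theta+O(t^{p\theta-1}),\qquad u_{x_1x_1}=t^{p\theta}+O(t^{p\theta-1}),\qquad u_{x_1}=O(rt^{p\theta}).
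\]
Therefore $f=O(t^{(2p-1)\theta-1})$, so that $f$ extends continuously to the origin. The function $u(0,\cdot)$ has derivative $+\infty$ at $0$. Hence no smooth function touches $u$ at the origin, from either side. Thus $u$ is a viscosity solution, and it is not Lipschitz near the origin.
\end{proof}

\end{document}
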